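\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\title{A Hopf--Rinow theorem for spacetimes of non-positive\\ timelike sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}
\maketitle

\begin{abstract}
We prove that a geodesically complete, globally hyperbolic spacetime is geodesically connected if its timelike sectional curvature is non-positive outside the region between two Cauchy hypersurfaces. No symmetry is assumed and conjugate points are allowed. Under a positive upper curvature bound we find the optimal distance up to which two points of a Cauchy hypersurface can be joined; it is attained in de Sitter spacetime. The proof bounds, by means of the law of cosines, the angle at which a spacelike geodesic can return to a Cauchy hypersurface, and uses this bound as a gradient estimate for a Hamilton--Jacobi equation.
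\end{abstract}

\section{Introduction}

The Hopf--Rinow theorem makes two assertions about a geodesically complete Riemannian manifold: closed bounded sets are compact, and any two points are joined by a geodesic. For globally hyperbolic spacetimes, a counterpart of the first was recently given by Heidenreich and Lange \cite{HL}. The second holds for causally related points, by the Avez--Seifert theorem \cite{BEE}. For the remaining pairs there is no distance to minimize or maximize, and the assertion is false. De Sitter spacetime is complete and globally hyperbolic, but it is not geodesically connected \cite{CM}. This leads to a long-standing problem of Lorentzian geometry (see the surveys \cite{San,CS}), which we state as follows.

\medskip

\noindent\textbf{Problem} Find geometric conditions, involving no symmetry, under which a geodesically complete, globally hyperbolic spacetime is geodesically connected. In particular, does a curvature bound that excludes de Sitter spacetime suffice?

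\medskip

The most complete results on geodesic connectedness require a Killing vector field, which may be timelike \cite{CFS}, lightlike \cite{BCF} or, in recent work, causal \cite{BC}. For generalized Robertson--Walker spacetimes the geodesic equation can be partially integrated \cite{FS}. Without such structure, variational methods apply when the coefficients of the metric in a chosen splitting satisfy suitable bounds and convexity conditions \cite{BFM,AM}. Topological methods apply when there are no conjugate points \cite{BP}, when the exponential map has suitable lifting properties \cite{CSFH}, or when there is a proper convex function of an appropriate kind \cite{AK}. The closest results in terms of curvature that we know of concern constant curvature \cite{CM} and dimension two. In the latter case, Smith proved that a null complete Lorentzian plane is geodesically connected if its curvature is integrable and does not change sign outside a compact set \cite{Smith}.

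In this paper we answer the question affirmatively in every dimension. Our starting point is the argument by which Flores, Herrera and Solis \cite[Theorem 4.1]{FHS} obtained a synthetic version of Bartnik's splitting conjecture; see \cite{EG,GL} for its smooth antecedents. They consider a degenerating sequence of timelike triangles. A horizon would make one term in the law of cosines diverge, while the curvature bound controls the others. Hence the future causal boundary is a point, and their limit line cannot be null.

We use the same mechanism to control \emph{spacelike} geodesics that tend to a null one. The causal boundary need not be a point in our setting, but the argument survives as an estimate. If a spacelike geodesic of length $\ell$ has its endpoints in a given compact part of a Cauchy hypersurface, then it meets the hypersurface at a hyperbolic angle $\alpha$ with $\cosh\alpha\le b(1+\ell)$. In the absence of conjugate points, this would allow us to lift paths through the exponential map, in the manner of Hadamard (cf.\ \cite{CSFH}). To cross conjugate points we replace the lift by the minimax solution of a Hamilton--Jacobi equation, a construction due to Chaperon and Sikorav \cite{Cha,Sik}.

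Throughout, $K$ denotes the sectional curvature of timelike planes, with the sign for which de Sitter spacetime has $K>0$. Thus $K\le0$ means that tidal forces attract. It is the condition called \emph{non-negative} timelike curvature in \cite{FHS}. We prove:

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a geodesically complete, globally hyperbolic spacetime. Assume that $K\le 0$ on $I^-(S_-)\cup I^+(S_+)$ for some Cauchy hypersurfaces $S_-,S_+$. Then any two points of $M$ are joined by a geodesic. In fact, every homotopy class of paths between them contains a geodesic.
\end{theorem}

The Cauchy hypersurfaces need not be compact, and the curvature between $S_-$ and $S_+$ is arbitrary. The method also determines what remains true under a positive bound. Let $\sn_k$ be the solution of $y''+ky=0$ with $y(0)=0$, $y'(0)=1$, and put $\cs_k=\sn_k'$. For $k,a\ge0$ define
\[
D(k,a)=2\int_0^{1/\sqrt k}\frac{dy}{\sqrt{1-(k-a^2)y^2}},
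\]
where $1/\sqrt0=\infty$, so that $D(0,a)=\infty$.

\begin{theorem}\label{thm:radius}
Let $(M,g)$ be a geodesically complete, globally hyperbolic spacetime with $K\le k$, where $k\ge0$. Let $S$ be a spacelike Cauchy hypersurface with principal curvatures in $[-a,a]$. If two distinct points of $S$ are at intrinsic distance $d<D(k,a)$, then they are joined by a spacelike geodesic of $M$ whose length $\ell<\pi/\sqrt k$ satisfies
\begin{equation}\label{eq:chordarc}
\sn_k(\ell/2)\le \sn_{k-a^2}(d/2).
\end{equation}
\end{theorem}

Section \ref{sec:prelim} fixes the notation and collects the tools. The angle estimates are proved in Section \ref{sec:angles}. In Section \ref{sec:main} we establish a connectedness criterion and deduce both theorems, together with versions for pseudoconvex spacetimes and for cosmological models with an initial singularity. Section \ref{sec:sharp} discusses sharpness. In particular, $K\le0$ cannot be replaced by the strong energy condition, even in vacuum.

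\section{Preliminaries}\label{sec:prelim}

\subsection{Cauchy hypersurfaces and their chords}

Spacetimes are smooth, connected, of dimension at least two and of signature $(-,+,\dots,+)$. We refer to \cite{BEE,ON} for standard facts. In a globally hyperbolic spacetime the causal relation is closed, the time separation $\tau$ is finite and continuous, and no future or past inextensible causal curve stays in a compact set. Spacelike Cauchy hypersurfaces are understood to be smooth; they are connected and acausal.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and the last remark of Section 4]{BS}}]\label{thm:BS}
Let $(M,g)$ be globally hyperbolic. Every compact, acausal, spacelike hypersurface with boundary, connected or not, is contained in a spacelike Cauchy hypersurface. For every spacelike Cauchy hypersurface $S$ there is a splitting
\begin{equation}\label{eq:split}
M=\mathbb R\times S,\qquad g=-\beta\,dt^2+g_t,\qquad S=\{t=0\},
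\end{equation}
where $\beta$ is a positive function and each $g_t$ is a Riemannian metric on $S$.
\end{theorem}

We write $\nu$ for the future unit normal of $S$, and $A(X,Y)=g(\nabla_X\nu,Y)$ for its second fundamental form.

\begin{definition}
A \emph{chord} of $S$ is a non-constant spacelike geodesic segment of $M$ with both endpoints on $S$. Its unit tangent vector at an endpoint has the form $\cosh\alpha\,X\pm\sinh\alpha\,\nu$, with $X$ a unit vector tangent to $S$ and $\alpha\ge0$. We call $\alpha$ the \emph{angle} of the chord at that endpoint.
\end{definition}

A chord may also meet $S$ at interior points. Since chords can be reversed, it suffices to estimate angles at the initial point.

\subsection{Curvature bounds}

The bound $K\le k$ means that $g(R(W,T)T,W)\ge -k\,g(W,W)$ whenever $T$ is a unit timelike vector and $W\perp T$. Here the Jacobi equation is $V''+R(V,T)T=0$. For a continuous function $f$ of one variable, we say that $f''(s_0)\ge C$ \emph{in the support sense} if there is a smooth $\tilde f\le f$ near $s_0$ with $\tilde f(s_0)=f(s_0)$ and $\tilde f''(s_0)\ge C$. If $f''\ge0$ everywhere in this sense, then $f$ is convex.

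The next lemma is a standard comparison result (cf.\ \cite{AB}). Case (a) is the differential form of the law of cosines. We include the proof because the geodesic $c$ will be spacelike and arbitrarily long.

\begin{lemma}\label{lem:comp}
Let $(M,g)$ be globally hyperbolic, and let $k,a\ge0$. Consider either of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $P$ is a point and $\eta=\sn_{-k}$;
\item $P$ is a spacelike Cauchy hypersurface with $A\le a\,g$, and $\eta=\cs_{-k}+a\sn_{-k}$.
\end{enumerate}
Assume that $K\le k$ on $J^+(P)$, and put $F(r)=\int_0^r\eta$. Then, along any geodesic $c$ in $I^+(P)$, the function $f(s)=F(\tau(P,c(s)))$ satisfies
\[
f''\ge-\bigl(\eta'(0)+kf\bigr)\,g(c',c')
\]
in the support sense.
\end{lemma}

\begin{proof}
Fix $s_0$ and let $\gamma:[0,T]\to M$ be a unit speed maximizing geodesic from $P$ to $c(s_0)$. In case (b) it is normal to $P$. Write $c'(s_0)=b\gamma'(T)+W$ with $W\perp\gamma'(T)$, and extend $W$ by parallel transport. Choose a variation of $\gamma$ by timelike curves from $P$ to $c(s_0+\epsilon)$ with variation field
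\[
V(r)+\frac{br}{T}\gamma'(r),\qquad\text{where } V(r)=\frac{\eta(r)}{\eta(T)}W(r).
\]
Their lengths satisfy $L(\epsilon)\le\tau(P,c(s_0+\epsilon))$, $L(0)=T$ and $L'(0)=b$. As $c$ is a geodesic, the second variation formula has no boundary term at $T$:
\begin{align*}
L''(0)&=-\int_0^T\bigl(g(V',V')-g(R(V,\gamma')\gamma',V)\bigr)\,dr-A(V(0),V(0))\\
&\ge-\frac{g(W,W)}{\eta(T)^2}\Bigl(\int_0^T(\eta'^2+k\eta^2)\,dr+\eta(0)\eta'(0)\Bigr)=-\frac{\eta'(T)}{\eta(T)}\,g(W,W).
\end{align*}
The term containing $A$ is absent in case (a). Therefore $F\circ L$ supports $f$ from below, and
\[
(F\circ L)''(0)\ge\eta'(T)\bigl(b^2-g(W,W)\bigr)=-\eta'(T)\,g(c',c').
\]
Finally, $\eta''=k\eta$ gives $\eta'(T)=\eta'(0)+kF(T)$.
\end{proof}

\begin{definition}
A continuous function $f:M\to\mathbb R$ is a \emph{barrier} if, for every geodesic $c$, the function
\[
s\mapsto f(c(s))+\tfrac12\max\{g(c',c'),0\}\,s^2
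\]
is convex.
\end{definition}

\begin{corollary}\label{cor:barrier}
Let $(M,g)$ be globally hyperbolic and $o\in M$. If $K\le0$ on $J^+(o)$, then $\frac12\tau(o,\cdot)^2$ is a barrier on all of $M$. If $K\le0$ on $J^-(o)$, then so is $\frac12\tau(\cdot,o)^2$.
\end{corollary}

\begin{proof}
Where the function is positive, apply Lemma \ref{lem:comp}(a) with $k=0$, or its time dual. Where it vanishes, it is supported from below by the zero function.
\end{proof}

\subsection{Variational solutions of the Hamilton--Jacobi equation}

An \emph{orbit} of a Hamiltonian $G(x,\xi)$ is a solution of $\dot x=\partial_\xi G$, $\dot\xi=-\partial_xG$. The following theorem requires no convexity of $G$, which is what makes it applicable to a Lorentzian metric.

\begin{theorem}[Chaperon, Sikorav]\label{thm:CS}
Let $X$ be a closed manifold and $G\in C_c^\infty(T^*X)$. There is a Lipschitz function $v:[0,2]\times X\to\mathbb R$ with $v(0,\cdot)=0$ and the following property. For almost every $(s,z)$ there is an orbit $(x,\xi):[0,s]\to T^*X$ with $\xi(0)=0$ and $x(s)=z$ such that
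\[
v(s,z)=\int_0^s\bigl(\xi(\dot x)-G(x,\xi)\bigr),\qquad d_zv(s,z)=\xi(s),\qquad \partial_sv(s,z)=-G(z,\xi(s)).
\]
\end{theorem}

See \cite{Cha,Sik}, and \cite[Section 3]{BeCa} and \cite{PPS} for expositions. The function $v$ is the minimax value of a generating family quadratic at infinity. The critical points of this family are the orbits above, and its critical values are their actions.

We need a version with an initial datum on an open manifold. Given $G\in C_c^\infty(T^*M)$ and $u\in C^\infty(M)$, a \emph{characteristic} is an orbit $(x,\xi):[0,1]\to T^*M$ with $\xi(0)=du_{x(0)}$. Its \emph{value} is
\[
u(x(0))+\int_0^1\bigl(\xi(\dot x)-G(x,\xi)\bigr).
\]

\begin{corollary}\label{cor:selector}
If $G\ge0$, there is a locally Lipschitz function $w:M\to\mathbb R$ such that:
\begin{enumerate}[label=(\roman*)]
\item $w\le u$;
\item every $z\in M$ is the endpoint of a characteristic of value $w(z)$;
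\item if $\sigma$ is a smooth curve and $w\circ\sigma$ is differentiable at $r$, then $(w\circ\sigma)'(r)\le\xi(1)(\sigma'(r))$ for some characteristic $(x,\xi)$ that ends at $\sigma(r)$ and has value $w(\sigma(r))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a compact domain with smooth boundary whose interior contains the projection of $\operatorname{supp}G$, and let $X$ be its double. Apply Theorem \ref{thm:CS} to $G(x,\xi+du_x)$, extended by zero. Outside the projection of the support we have $v=0$, so $v$ can be regarded as a function on $[0,2]\times M$. Put $w=u+v(1,\cdot)$.

Translation by $du$ takes an orbit on $[0,1]$ that starts on the zero section to a characteristic, whose value is the action of the orbit plus $u(x(1))$. Property (i) follows from $\partial_sv\le0$. Property (ii) follows by approximating $(1,z)$ with points at which the conclusion of Theorem \ref{thm:CS} holds, since the corresponding orbits subconverge.

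For (iii), recall that the generalized gradient of a Lipschitz function is the convex hull of the limits of its differentials, taken outside any given null set \cite[Theorem 2.5.1]{Cla}. The derivative along a curve is at most the maximum of the generalized gradient on the tangent vector, and this maximum is attained at one of those limits. At $(1,\sigma(r))$, each such limit comes from a characteristic as in (ii).
\end{proof}

\section{The angles of a chord}\label{sec:angles}

In this section $(M,g)$ is geodesically complete and globally hyperbolic, and $S$ is a spacelike Cauchy hypersurface. We first describe how chords with large angles degenerate.

\begin{lemma}\label{lem:limit}
Let $c_i:[0,\ell_i]\to M$ be unit speed chords starting in a compact subset of $S$, with initial angles $\alpha_i\to\infty$. Put $\lambda_i=\cosh\alpha_i$ and $\gamma_i(s)=\exp(s\,c_i'(0)/\lambda_i)$. Then, along a subsequence, $\gamma_i$ converges in $C^1_{\rm loc}$ to a null geodesic $\gamma:[0,\infty)\to M$, and $\lambda_i\ell_i\to\infty$.
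\end{lemma}

\begin{proof}
The vectors $\gamma_i'(0)=X_i\pm\tanh\alpha_i\,\nu$ subconverge to a null vector, which gives the first assertion. In the splitting \eqref{eq:split}, $(t\circ\gamma)'$ never vanishes. Hence, on any given interval $[0,s]$, the function $t\circ\gamma_i$ is strictly monotone for large $i$. As it vanishes at $0$ and at $\lambda_i\ell_i$, we get $\lambda_i\ell_i>s$.
\end{proof}

The next proposition takes the place of the absence of horizons in \cite{FHS}.

\begin{proposition}\label{prop:linear}
Assume the following condition:
\begin{enumerate}
\item[$(*)$] for every null geodesic $\gamma:[0,\infty)\to M$, of either time orientation, there are a barrier $f$ and parameters $s_1<s_2$ with $f(\gamma(s_1))<f(\gamma(s_2))$.
\end{enumerate}
Then for every compact $C\subset S$ there is $b\ge1$ such that the angles of any chord of length $\ell$ with endpoints in $C$ satisfy $\cosh\alpha\le b(1+\ell)$.
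\end{proposition}

\begin{proof}
Otherwise there are chords $c_i$ with endpoints in $C$ and $\lambda_i/(1+\ell_i)\to\infty$. Apply Lemma \ref{lem:limit}, and choose $f,s_1,s_2$ for the limit $\gamma$. Since $g(\gamma_i',\gamma_i')=\lambda_i^{-2}$, the functions
\[
f_i(s)=f(\gamma_i(s))+\frac{s^2}{2\lambda_i^2}
\]
are convex. They converge pointwise to $f\circ\gamma$, so for large $i$ their mean slope on $[s_1,s_2]$ exceeds a fixed $\delta>0$. Evaluating at $s=\lambda_i\ell_i>s_2$, where $\gamma_i$ is back in $C$, we obtain
\[
\max_Cf+\tfrac12\ell_i^2\ \ge\ f_i(s_2)+\delta(\lambda_i\ell_i-s_2).
\]
Thus $\lambda_i\ell_i\le b'(1+\ell_i^2)$ for a constant $b'$. The left-hand side diverges, so $\ell_i\to\infty$. But then $\lambda_i\le b'(1+\ell_i)$ for large $i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
If $K\le0$ on $I^+(S_+)$ for some Cauchy hypersurface $S_+$, then $(*)$ holds for future directed null geodesics. The time dual statement also holds.
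\end{lemma}

\begin{proof}
Choose $s_1$ with $\gamma(s_1)\in I^+(S_+)$, and then $o\in I^+(S_+)$ with $o\ll\gamma(s_1)$. By Corollary \ref{cor:barrier}, $f=\frac12\tau(o,\cdot)^2$ is a barrier. Let $s_2>s_1$. A maximizing timelike geodesic from $o$ to $\gamma(s_1)$, followed by $\gamma|_{[s_1,s_2]}$, has a corner and so is not maximizing. Hence $\tau(o,\gamma(s_2))>\tau(o,\gamma(s_1))$.
\end{proof}

When the bounds are global, the estimate becomes explicit.

\begin{proposition}\label{prop:sharp}
Assume that $K\le k$ with $k\ge0$, and that $-a\,g\le A\le a\,g$ on $S$. Then the angles of any chord of length $\ell<\pi/\sqrt k$ satisfy
\[
\sinh\alpha\le a\,\frac{\sn_k(\ell/2)}{\cs_k(\ell/2)}.
\]
\end{proposition}

\begin{proof}
Let $c$ be a unit speed chord with initial angle $\alpha>0$. By time symmetry we may assume that it starts into $I^+(S)$. The right-hand side is non-decreasing in $\ell$, so we may also assume that $\ell$ is the first parameter at which $c$ returns to $S$.

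Let $f$ be the function of Lemma \ref{lem:comp}(b). It is continuous on $[0,\ell]$, vanishes at both ends, and satisfies $f''+kf\ge-a$ on $(0,\ell)$ in the support sense. Near $c(0)$, $\tau(S,\cdot)$ is at least the Gaussian normal coordinate of $S$. Hence $\liminf_{s\searrow0}f(s)/s\ge\sinh\alpha$.

Let $y$ solve $y''+ky=-a$ with $y(0)=y(\ell)=0$. We claim that $f\le y$. Choose $k'>k$ with $\ell<\pi/\sqrt{k'}$, so that $h(s)=\cs_{k'}(s-\ell/2)$ is positive on $[0,\ell]$. If $(f-y)/h$ had a positive maximum $m$, then $y+mh$ would touch $f$ from above at an interior point. At that point
\[
-a\le(y+mh)''+k(y+mh)=-a-m(k'-k)h,
\]
which is impossible. Consequently $\sinh\alpha\le y'(0)=a\sn_k(\ell/2)/\cs_k(\ell/2)$.
\end{proof}

\section{A Lorentzian version of the Hopf--Rinow theorem}\label{sec:main}

The estimates above concern chords that are already known to exist. We now show that such an estimate forces chords to exist. No curvature assumption is made in this step.

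\begin{theorem}\label{thm:criterion}
Let $(M,g)$ be geodesically complete and globally hyperbolic. Let $U$ be a connected open subset of a spacelike Cauchy hypersurface $S$, with intrinsic distance $d_U$. Let $0<L\le\infty$, and let $\theta:[0,L)\to[1,\infty)$ be continuous and non-decreasing. Assume that the angles of every chord of length $\ell<L$ with endpoints in $U$ satisfy $\cosh\alpha\le\theta(\ell)$, and put
\[
\Theta(\ell)=\int_0^\ell\frac{dr}{\theta(r)}.
\]
Then any two distinct points $p,q\in U$ with $d_U(p,q)<\Theta(L)$ are joined by a chord whose length $\ell<L$ satisfies $\Theta(\ell)\le d_U(p,q)$.
\end{theorem}

\begin{proof}
Use the splitting \eqref{eq:split}. Let $H(\xi)=\frac12g^{-1}(\xi,\xi)$, and let $\Phi^s$ be its flow on $T^*M$. This is the geodesic flow, so it is complete.

Take a smooth unit speed curve $\sigma:[0,d]\to U$ from $p$ to $q$ with $d<\Theta(L)$. Put $\ell_0=\Theta^{-1}(d)$ and fix $\ell_1>\ell_0$. Let $B\subset U\setminus\{q\}$ be an open neighbourhood of $p$ in $S$. Choose a smooth function $u_0\ge0$ on $S$ with $u_0(p)=0$ and $u_0=\ell_1^2/2$ outside a compact subset of $B$. Set $Z=\operatorname{supp}du_0\subset B$. We will first join $q$ to some point of $B$.

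\smallskip
\noindent\emph{Step 1: the initial data.} For each integer $j\ge1$ choose a smooth convex function $\phi_j:\mathbb R\to\mathbb R$ with $\phi_j(0)=\phi_j'(0)=0$ and
\[
\phi_j'(t)^2>\max_{\{t\}\times Z}\beta\,|du_0|^2_{g_t}\qquad\text{whenever } |t|\ge1/j .
\]
Define $u_j(t,z)=u_0(z)-\phi_j(t)$. Then
\begin{equation}\label{eq:grad}
2H(du_j)=|du_0|_{g_t}^2-\phi_j'(t)^2/\beta,\qquad dt(\nabla u_j)=\phi_j'(t)/\beta .
\end{equation}
Hence the set $N_j=\{H(du_j)>0\}\subset M$ is contained in $[-1/j,1/j]\times Z$. On $N_j$ we have $|\phi_j'|\le\Lambda$, where $\Lambda^2$ is the maximum of $\beta|du_0|_{g_t}^2$ on $[-1,1]\times Z$. It follows that the covectors $du_j|_{N_j}$ lie in a compact set $Q\subset T^*M$ independent of $j$. By convexity, we also have
\begin{equation}\label{eq:small}
0\le\phi_j(t)\le t\phi_j'(t)\le\Lambda/j\qquad\text{on }N_j .
\end{equation}

\smallskip
\noindent\emph{Step 2: the Hamiltonians.} By completeness, $Q'=\bigcup_{0\le s\le1}\Phi^s(Q)$ is compact. Fix $\kappa\in C_c^\infty(T^*M)$ with $\kappa\ge0$ and $\kappa=1$ near $Q'$. Choose smooth functions $\psi_j$ such that $\psi_j=0$ on $(-\infty,0]$, $0\le\psi_j'\le1$, and $\psi_j'=1$ on $[1/j,\infty)$. Put
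\[
G_j=\kappa\,\psi_j(H)\ge0,
\]
and let $w_j$ be the function given by Corollary \ref{cor:selector} for $G_j$ and $u_j$.

Consider the characteristic that starts at $x\in M$. Write $\omega=(du_j)_x$ and $\mu=\psi_j'(H(\omega))\in[0,1]$. If $x\notin N_j$, then $dG_j=0$ at $\omega$ and the characteristic is constant. If $x\in N_j$, then $s\mapsto\Phi^{\mu s}(\omega)$, $0\le s\le1$, is an orbit of $\psi_j(H)$ contained in $Q'$, and hence an orbit of $G_j$. In both cases
\begin{equation}\label{eq:char}
\text{the characteristic is } s\mapsto\Phi^{\mu s}(\omega),\quad\text{with value}\quad u_j(x)+2\mu H(\omega)-\psi_j(H(\omega)).
\end{equation}
If it ends on $S$ and $x\notin N_j$, then $x\in S$, and \eqref{eq:grad} gives $\omega=0$. So the final covector of any characteristic ending on $S$ is zero or belongs to $Q'$.

\smallskip
\noindent\emph{Step 3: limits of characteristics.} Fix $z\in U$. Suppose that for infinitely many $j$ we are given a characteristic of $(G_j,u_j)$ ending at $z$. We claim that there is a geodesic $c:[0,1]\to M$ with $c(1)=z$, which is either constant or a chord starting in $Z$, such that along a subsequence
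\begin{equation}\label{eq:claim}
\text{the final covectors tend to } g(c'(1),\cdot),\quad\text{and the values tend to } u_0(c(0))+\tfrac12\ell(c)^2 .
\end{equation}
Here $\ell(c)$ denotes the length of $c$.

Denote by $x_j,\omega_j,\mu_j$ the data of these characteristics. If $x_j\notin N_j$ for infinitely many $j$, take $c$ constant. Otherwise, by Step 1, we may assume that $x_j\to x\in\{0\}\times Z$ and $\omega_j\to\omega$, with $H(\omega)\ge0$. By \eqref{eq:small}, $u_j(x_j)\to u_0(x)$. Let $V$ be the vector dual to $\omega$, and put $c(s)=\exp(sV)$.

If $V=0$, then $x=z$ and \eqref{eq:claim} follows from \eqref{eq:char}. If $H(\omega)>0$, then $\mu_j=1$ for large $j$ and $\psi_j(H(\omega_j))\to H(\omega)=\ell(c)^2/2$. So $c(1)=z$, and \eqref{eq:claim} follows again.

It remains to exclude that $V$ is null. Suppose that $dt(V)>0$; the other sign is symmetric. The vectors $V_j=\nabla u_j(x_j)$ tend to $V$, so \eqref{eq:grad} gives $\phi_j'(t(x_j))>0$ for large $j$, and hence $t(x_j)>0$. Moreover, $t$ has positive derivative along the null geodesic $c|_{[0,1]}$, and therefore along $s\mapsto\exp(sV_j)$, $0\le s\le1$, for large $j$. Thus
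\[
0=t(z)=t(\exp(\mu_jV_j))\ge t(x_j)>0,
\]
a contradiction. This proves the claim.

\smallskip
\noindent\emph{Step 4: a differential inequality.} Put $y_j=w_j\circ\sigma$. Apply Corollary \ref{cor:selector}(iii) to $\sigma$ and to its reverse. By Step 2, the functions $y_j$ have a common Lipschitz constant. They are uniformly bounded by Corollary \ref{cor:selector}(ii), \eqref{eq:small} and \eqref{eq:char}. After passing to a subsequence, they converge uniformly to a Lipschitz function $y$. By Step 3, $y\ge0$. Since $y_j(0)\le u_j(p)=0$, we have $y(0)=0$.

Let $r$ be a point where all the $y_j$ are differentiable and $\sqrt{2y(r)}<L$. Apply Corollary \ref{cor:selector}(iii) and Step 3 along a subsequence that realizes $\limsup_jy_j'(r)$. We obtain a geodesic $c$ ending at $\sigma(r)$ such that
\[
\limsup_j y_j'(r)\le g(c'(1),\sigma'(r)),\qquad y(r)=u_0(c(0))+\tfrac12\ell(c)^2 .
\]
In particular $\ell(c)\le\sqrt{2y(r)}<L$. If $c$ is not constant, it is a chord with endpoints in $U$, and the component of $c'(1)$ tangent to $S$ has norm $\ell(c)\cosh\alpha\le\ell(c)\theta(\ell(c))$. On the other hand, the $y_j'$ are uniformly bounded, so Fatou's lemma, applied on every subinterval, gives $y'\le\limsup_jy_j'$ almost everywhere. Therefore
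\[
y'\le\sqrt{2y}\;\theta\bigl(\sqrt{2y}\bigr)\qquad\text{almost everywhere on }\{\sqrt{2y}<L\}.
\]
Take $\epsilon>0$ with $\Theta(\epsilon)+d<\Theta(L)$, and put $Y=\sqrt{2y+\epsilon^2}$. As long as $Y<L$ we have $Y'\le\theta(Y)$ almost everywhere, and so $\Theta(Y(r))\le\Theta(\epsilon)+r$. By the choice of $\epsilon$, the function $Y$ does not reach $L$ on $[0,d]$. Letting $\epsilon\to0$, we conclude that $y(d)\le\ell_0^2/2$.

\smallskip
\noindent\emph{Step 5: conclusion.} Corollary \ref{cor:selector}(ii) and Step 3 at $z=q$ give a geodesic $c$ ending at $q$ with
\[
u_0(c(0))+\tfrac12\ell(c)^2=y(d)\le\tfrac12\ell_0^2<\tfrac12\ell_1^2 .
\]
Hence $c(0)\in B$, so $c$ is a chord, and $\ell(c)\le\ell_0$. Both the tangential and the normal component of $c'(1)\in T_qM$ have norm at most $\ell_0\theta(\ell_0)$.

Now let $B$ shrink to $p$, and let the length $d$ of $\sigma$ decrease to $d_U(p,q)$. The vectors $c'(1)$ stay bounded, so they subconverge to a vector $W$ with $\exp_q(-W)=p$ and $0\le g(W,W)\le\Theta^{-1}(d_U(p,q))^2$. Since $S$ is acausal and $p\ne q$, we have $g(W,W)>0$. This gives the required chord.
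\end{proof}

The two theorems of the introduction now follow from the estimates of Section \ref{sec:angles}.

\medskip

\noindent\emph{Proof of Theorem \ref{thm:main}.} Let $p,q\in M$ be distinct. If they are causally related, the Avez--Seifert theorem applies. Otherwise, take small closed discs around $p$ and $q$ inside spacelike Cauchy hypersurfaces through these points. Since the causal relation is closed, their union is acausal if they are small enough. By Theorem \ref{thm:BS}, a single spacelike Cauchy hypersurface $S$ contains $p$ and $q$.

Let $U\subset S$ be a connected, relatively compact open set containing both points. By Lemma \ref{lem:star} and Proposition \ref{prop:linear}, the hypothesis of Theorem \ref{thm:criterion} holds with $L=\infty$ and $\theta(\ell)=b(1+\ell)$. As $\Theta(\ell)=b^{-1}\log(1+\ell)$ is unbounded, $p$ and $q$ are joined by a geodesic.

Finally, the universal covering of $M$ satisfies the same hypotheses, with the preimages of $S_\pm$ as Cauchy hypersurfaces. Joining a fixed lift of $p$ to each lift of $q$ gives a geodesic in every homotopy class. \qed

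\medskip

\noindent\emph{Proof of Theorem \ref{thm:radius}.} By Proposition \ref{prop:sharp}, Theorem \ref{thm:criterion} applies with $U=S$, $L=\pi/\sqrt k$ and
\[
\theta(\ell)^2=1+a^2\frac{\sn_k^2(\ell/2)}{\cs_k^2(\ell/2)}=\frac{1-(k-a^2)\sn_k^2(\ell/2)}{\cs_k^2(\ell/2)} .
\]
The substitution $y=\sn_k(r/2)$ gives
\[
\Theta(\ell)=2\int_0^{\sn_k(\ell/2)}\frac{dy}{\sqrt{1-(k-a^2)y^2}} .
\]
Thus $\Theta(L)=D(k,a)$ and $\sn_{k-a^2}(\Theta(\ell)/2)=\sn_k(\ell/2)$. Since $\sn_{k-a^2}$ is increasing on $[0,D(k,a)/2)$, the inequality $\Theta(\ell)\le d$ is \eqref{eq:chordarc}. \qed

\medskip

The criterion also applies without curvature bounds. A spacetime is \emph{spacelike pseudoconvex} if the spacelike geodesic segments with endpoints in any given compact set all lie in a larger compact set. Beem and Parker \cite{BP} proved that pseudoconvexity and disprisonment of all geodesics imply geodesic connectedness when there are no conjugate points. For complete, globally hyperbolic spacetimes, pseudoconvexity alone is enough. Part (ii) below should be compared with \cite{AK}, where neither completeness nor global hyperbolicity is assumed, but the function is proper.

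\begin{corollary}\label{cor:pseudo}
A geodesically complete, globally hyperbolic spacetime is geodesically connected in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item it is spacelike pseudoconvex;
\item it satisfies $(*)$. This holds, for instance, if it carries a continuous, geodesically convex function that is unbounded above along every null geodesic $\gamma:[0,\infty)\to M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), the angles of the chords with endpoints in a compact set are bounded. Otherwise, Lemma \ref{lem:limit} would produce a null geodesic $\gamma:[0,\infty)\to M$ contained in a compact set. So we may take $\theta$ constant in the proof of Theorem \ref{thm:main}. In case (ii), Proposition \ref{prop:linear} applies directly.
\end{proof}

We end this section with the smooth counterpart of the setting of \cite{FHS}. Only future timelike completeness is assumed, so an initial singularity is allowed.

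\begin{corollary}\label{cor:cosmo}
Let $(M,g)$ be a globally hyperbolic, future timelike geodesically complete spacetime with $K\le0$. Let $\Sigma$ be a compact spacelike Cauchy hypersurface with positive definite second fundamental form. Then any two points of $J^+(\Sigma)$ are joined by a geodesic contained in $J^+(\Sigma)$.
\end{corollary}

\begin{proof}
Near $\Sigma$ write $g=-dr^2+h_r$, with $\partial_rh_r>0$ for $|r|<2\epsilon$. Let $\chi:(-\infty,0]\to(-2\epsilon,0]$ be smooth and non-decreasing, equal to the identity near $0$ and constant on $(-\infty,-\epsilon]$. Replace $J^-(\Sigma)$ by $(-\infty,0]\times\Sigma$ with the metric $-dr^2+h_{\chi(r)}$. The resulting spacetime $M'$ has $\Sigma$ as a Cauchy hypersurface.

Along a geodesic $(r,z)$ in $\{r<\epsilon\}$ we have $r''\le0$, since the spatial metric is non-decreasing in $r$. Hence $\varphi=\max\{-r,0\}$, extended by zero, is convex along all geodesics of $M'$. In particular, a geodesic of $M'$ with endpoints in $J^+(\Sigma)$ stays in $J^+(\Sigma)$. Moreover, $M'$ satisfies $(*)$: use $\varphi$ for past directed null geodesics and Lemma \ref{lem:star} for future directed ones. By Corollary \ref{cor:pseudo}, it only remains to show that $M'$ is complete.

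Let $c:[0,s_*)\to M'$ be a geodesic with $s_*<\infty$. We first show that it stays in a compact set. By convexity of $\varphi$, it lies eventually in $\{r<0\}$ or eventually in $J^+(\Sigma)$. In the first case $r\circ c$ is concave, and affine where $r<-\epsilon$, so it is bounded.

In the second case, fix $s_0<s_1<s_*$ with $c([s_0,s_*))\subset J^+(\Sigma)$, and work in $M$. Put $\rho=\tau(\Sigma,\cdot)$. As $\Sigma$ is compact and its normal geodesics are future complete, the sublevel sets of $\rho$ in $J^+(\Sigma)$ are compact. For the same reason, a limit of maximizing normal segments gives a unit speed geodesic $\gamma:[0,\infty)\to M$ with $\rho(\gamma(T))=T$. The future causal boundary of $M$ is a single point \cite{GL}, so $c(s_1)\ll\gamma(T_0)$ for some $T_0$. For $T>T_0$, the barrier $f_T=\frac12\tau(\cdot,\gamma(T))^2$ satisfies, by the reverse triangle inequality,
\[
f_T(c(s_1))\ge\tfrac12(T-T_0)^2,\qquad f_T\le\tfrac12\max\{T-\rho,0\}^2\le\tfrac12T^2\quad\text{on }J^+(\Sigma).
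\]
Convexity at the parameters $s_0<s_1<s$ gives $f_T(c(s))\ge\frac12T^2-CT$ for large $T$, with $C$ independent of $T$ and of $s\in(s_1,s_*)$. Comparing with the upper bound and letting $T\to\infty$, we get $\rho(c(s))\le C$. So $c$ stays in a compact set in this case too.

If $c$ were inextensible, there would be $s_i\to s_*$ with $|c'(s_i)|\to\infty$ in an auxiliary Riemannian metric. The vectors $-c'(s_i)/|c'(s_i)|$ would subconverge to a null vector, whose maximal forward geodesic would stay in the same compact set. This contradicts global hyperbolicity.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

None of the three hypotheses of Theorem \ref{thm:main} can be removed. The universal anti-de Sitter spacetime is complete and has $K=-1$. The flat region $\{t<|x|/2\}$ of the Minkowski plane is globally hyperbolic. De Sitter spacetime is complete and globally hyperbolic. None of them is geodesically connected. The following examples are more precise.

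\begin{example}[Theorem \ref{thm:radius} is optimal]
Consider de Sitter spacetime of curvature $k=1$, realized as the quadric $\langle x,x\rangle=1$, with metric $-dt^2+\cosh^2t\,g_{\mathbb S^n}$. The slice $S=\{t=t_0\}$, $t_0>0$, has principal curvatures $a=\tanh t_0$. For $p,q\in S$ at intrinsic distance $d$,
\[
\langle p,q\rangle=1-2\sn_{1-a^2}^2(d/2).
\]
Since $q\neq-p$, the points are joined by a geodesic if and only if $\langle p,q\rangle>-1$ \cite[Proposition 5.38]{ON}, that is, if and only if $d<D(1,a)$. In that case $\cos\ell=\langle p,q\rangle$, which is equality in \eqref{eq:chordarc}. By scaling, both bounds are optimal whenever $0<a<\sqrt k$.
\end{example}

\begin{example}[Linear growth of the angles is the threshold]
For $m>1$ consider $\mathbb R^2$ with the metric $-dt^2+h(t)^2dx^2$, where $h=(1+t^2)^{m/2}$. It is globally hyperbolic, and complete because $h\ge1$. Let $S=\{t=t_0\}$ with $t_0\ge1$.

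A unit speed spacelike geodesic meeting $S$ satisfies $h^2|x'|=h(T)$ and $t'^2=h(T)^2/h^2-1$ for some $T\ge t_0$. So $x$ is monotone and $t$ oscillates between $\pm T$. An excursion above $S$ changes $x$ by
\[
2\int_{t_0}^T\frac{dt}{h\sqrt{1-h^2/h(T)^2}}\le2\sqrt2\int_{t_0}^T\frac{t^{-m}\,dt}{\sqrt{1-t^2/T^2}}\le C_m\,t_0^{1-m}.
\]
An excursion below $S$ changes $x$ by at least $\int_{-1}^1dt/h$. Hence, for large $t_0$, some pairs of points of $S$ are not joined by any geodesic.

On the other hand, a chord has $\cosh\alpha=h(T)/h(t_0)$, and its length is at least $2^{-m-1}T$ if $T\ge2t_0$. So all chords satisfy $\cosh\alpha\le b(1+\ell)^m$ for some $b$, and no such bound with $m>1$ implies connectedness. Since $K=h''/h\sim m(m-1)/t^2$, the example also shows that the condition $K\le0$ for large $|t|$ cannot be relaxed to $K\le\epsilon/t^2$ for any $\epsilon>0$.
\end{example}

\begin{example}[Ricci curvature does not suffice]
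The four-dimensional version of Witten's bubble \cite{Wit} is the Ricci flat warped product
\[
g=g_B+r^2g_{dS_2},\qquad g_B=\frac{dr^2}{1-1/r}+(1-1/r)\,d\vartheta^2,\qquad r\ge1,\quad\vartheta\in\mathbb R/4\pi\mathbb Z .
\]
Here $g_B$ is a smooth complete metric on $\mathbb R^2$, and $dS_2$ is two-dimensional de Sitter spacetime. The metric $g$ is conformal to the product of $dS_2$ with the complete surface $(\mathbb R^2,r^{-2}g_B)$, so it is globally hyperbolic.

By \cite[Proposition 7.38]{ON}, the projection of a geodesic to $dS_2$ is a geodesic traversed at a rate proportional to $r^{-2}\le1$. It follows that the projection to $\mathbb R^2$ has bounded speed, and that $g$ is complete. It also follows that $g$ is not geodesically connected, because $dS_2$ is not.
\end{example}

\end{document}
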